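\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nN}[1]{\lVert #1\rVert_N}

\title{Exact charging limits of Ising chains under continuous control and Floquet driving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Ising chain driven by a global transverse field can be charged continuously or by kicks. At the self-dual point, periodic kicks fully charge a ring with an even number $N$ of cells after $N/2$ periods, but leave it half charged at every earlier period. Here we optimize over all time-dependent fields, with no restriction on their amplitude or on the number of kicks. For coupling $J$ and a charging time $\tau$ with $2J\tau=(m-1)\pi/2+\delta$, $0<\delta\le\pi/2$, the largest fraction of the capacity that can be stored is exactly $1-\cos^2\delta/m-\sin^2\delta/(m+1)$ on every ring with $N\ge7m+5$. It is attained by $m-1$ self-dual kicks applied at unequal intervals. We also prove that full charging of an even ring takes at least $N\pi/(8J)$, and that the periodic self-dual drive is the only protocol reaching this limit. Both results rest on a sum rule that expresses the charging time through the complex zeros of a mode amplitude.
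\end{abstract}

\section{Introduction}\label{sec:intro}

Quantum batteries (QBs) store work in the excited states of a quantum system, and their performance depends on how much energy a given control can inject in a given time~\cite{alicki,colloquium}. Spin chains have been a standard setting for this question since the proposal of Le \emph{et al.}~\cite{le}. They combine many-body dynamics with exact solvability, under both static and periodic driving~\cite{mondal}.

Romero, Chen and Ban introduced the kicked-Ising QB~\cite{kicked}, studied it under thermal and dissipative effects~\cite{impact}, and related it to the continuously driven chain through the high-frequency limit~\cite{bridge}. Their central result concerns the self-dual point. There, a ring with even $N$ is fully charged after $N/2$ periods and holds exactly half of its capacity after each earlier period. Shukla and Shang compared other periods, interaction ranges and boundary conditions numerically~\cite{shukla}. These works evaluate particular drives. They leave open whether another field can store more energy in the same time, and whether the best field is continuous or kicked.

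Optimal control has been applied to QBs made of few components~\cite{mazzoncini}, including an Ising pair~\cite{pair}, and numerically to the passage of an Ising chain through its critical point~\cite{caneva,wu}. The closest exact results on long chains come from the quantum approximate optimization algorithm (QAOA) on a ring. Its depth-$p$ approximation ratio is at most $(2p+1)/(2p+2)$ on long rings~\cite{mbeng}, and Marwaha~\cite{marwaha} and Kol \emph{et al.}~\cite{kol} recently proved that this value is attained. Such bounds fix the \emph{number of layers}, which limits the degree of a polynomial. They give no information at fixed \emph{time}, since a continuous field amounts to infinitely many layers.

In this work we solve the fixed-time problem for the Ising QB. Theorem~\ref{thm:law} gives the largest injected energy over all fields in closed form, together with a protocol attaining it. After the time of $m$ self-dual periods, the optimal charged fraction is $m/(m+1)$, compared with $1/2$ for periodic kicks. Hence any fixed fraction below one is reached in a time that does not grow with $N$. Theorem~\ref{thm:qsl} shows that for \emph{full} charging the periodic self-dual drive is faster than every other control.

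Section~\ref{sec:framework} sets up the control problem, and Sect.~\ref{sec:sum} derives the sum rule on which both theorems rely. The optimal charging law is proved in Sect.~\ref{sec:law} and the speed limit in Sect.~\ref{sec:qsl}. Section~\ref{sec:conclusion} discusses the scope of the results.

\section{Charging framework and figures of merit}\label{sec:framework}

We set $\hbar=1$ and consider $N\ge3$ cells with periodic boundary conditions. The battery and charger Hamiltonians are
\begin{equation}\label{eq:model}
H_\text{b}=\frac g2\sum_{i=1}^N\sigma_i^z,\qquad
H_\text{c}(t)=J\sum_{i=1}^N\sigma_i^x\sigma_{i+1}^x+b(t)\sum_{i=1}^N\sigma_i^z,
\end{equation}
with $g,J>0$. The battery starts in the ground state of $H_\text{b}$ and evolves under $H_\text{c}(t)$ for $t\in[0,\tau]$. The field $b(t)$ is any real integrable function plus any finite sum of Dirac kicks. The \emph{self-dual drive} of Refs.~\cite{kicked,bridge} consists of kicks of area $-\pi/4$ separated by the period $\pi/(4J)$.

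The injected energy $E_N(\tau)$ is the increase of $\langle H_\text{b}\rangle$. It is at most the capacity $gN$, and it equals the ergotropy~\cite{ergotropy} because the state is pure. The mean power is $E_N(\tau)/\tau$.

We use the standard free-fermion solution~\cite{lsm,bridge}. The initial state is the Jordan--Wigner vacuum, and the dynamics stays in the even-parity sector. Measuring momenta from $\pi$, the allowed values are $K_N=\{\pi+(2l+1)\pi/N \bmod 2\pi\}$. Each pair $(k,-k)$ starts empty and evolves, in the basis of the empty and doubly occupied states, under
\begin{equation}\label{eq:mode}
\mathcal H_k(t)=2\begin{bmatrix}J\cos k-b(t)&-J\sin k\\-J\sin k&b(t)-J\cos k\end{bmatrix}.
\end{equation}
For odd $N$, the unpaired mode $k=0$ remains empty.

Let $x=\cos k$, $s=2Jt$, $S=2J\tau$ and $\phi(t)=\int_0^tb$. We write the two amplitudes as $e^{2i\phi}\alpha$ and $ie^{-2i\phi}\beta\sin k$. The field then enters only through the phase $u=e^{-4i\phi}$:
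\begin{equation}\label{eq:ode}
\partial_s\alpha=-ix\alpha-(1-x^2)u\beta,\qquad
\partial_s\beta=ix\beta+\bar u\alpha,\qquad (\alpha,\beta)|_{s=0}=(1,0).
\end{equation}
A self-dual kick sends $u$ to $-u$, and a self-dual period has length $\pi/2$ in $s$. From now on, a \emph{protocol} is any measurable $u$ on $[0,S]$ with $|u|=1$. Unless stated otherwise, $\alpha(x)$ and $\beta(x)$ denote the values at $s=S$. The injected energy is
\begin{equation}\label{eq:energy}
\frac{E_N(\tau)}{gN}=1-\nN{\alpha}^2,\qquad
\nN{f}^2:=\frac1N\sum_{k\in K_N}|f(\cos k)|^2 .
\end{equation}

Equation~\eqref{eq:ode} makes sense for complex $x$, and its solutions are entire in $x$. The pair $(\alpha,(1+x)\beta)$ obeys a linear system whose coefficients are affine in $x$, so $\alpha$ is of exponential type. Directly from~\eqref{eq:ode},
\begin{equation}\label{eq:inv}
|\alpha|^2+(1-x^2)|\beta|^2=1\quad(x\in\mathbb R),\qquad \alpha(\pm1)=e^{\mp iS}.
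\end{equation}
In particular $|\alpha|\ge1$ for real $|x|\ge1$. All zeros of $\alpha$ therefore lie in
\[
\Omega=\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big).
\]

On an interval of length $\gamma$ where $u$ is constant, the matrix of the system~\eqref{eq:ode} squares to $-1$. The evolution over this interval is thus
\begin{equation}\label{eq:step}
\begin{aligned}
\alpha&\mapsto(\cos\gamma-ix\sin\gamma)\,\alpha-(1-x^2)\,u\sin\gamma\;\beta,\\
\beta&\mapsto\bar u\sin\gamma\;\alpha+(\cos\gamma+ix\sin\gamma)\,\beta .
\end{aligned}
\end{equation}
We call a protocol \emph{kicked with $L$ steps} if $u$ takes constant values $u_1,\dots,u_L$, with $u_{l+1}\ne u_l$, on consecutive intervals of lengths $\gamma_l\in(0,\pi)$. Every protocol is an $L^1$ limit of kicked protocols of the same duration. By Gr\"onwall's inequality, the corresponding amplitudes converge uniformly on compact subsets of $\mathbb C$.

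Below, $\cT_m(\cos k)=\cos mk$ and $\cU_m(\cos k)=\sin[(m+1)k]/\sin k$ are the Chebyshev polynomials. For $m$ self-dual periods, \eqref{eq:step} gives $\alpha=(-i)^m\cT_m$. This recovers the result $E_N=g\sum_k\sin^2mk$ of Refs.~\cite{kicked,bridge}.

\section{A sum rule for the charging time}\label{sec:sum}

The endpoint values in~\eqref{eq:inv} determine $S$ only modulo $2\pi$. We now show that the zeros of $\alpha$ determine it completely. For $z\in\Omega$, define the continuous function
\begin{equation}
\omega(z)=\arg\frac{z+1}{z-1}\in(0,2\pi).
\end{equation}
In the lower half-plane, $\omega(z)\in(0,\pi)$ is the angle under which $[-1,1]$ is seen from $z$, and it tends to zero as $z\to\infty$. Moreover, $\omega=\pi$ on $(-1,1)$ and $\omega(\bar z)=2\pi-\omega(z)$. Zeros are always counted with multiplicity.

\begin{lemma}[Sum rule]\label{lem:sum}
For a kicked protocol with $L$ steps, $\alpha$ is a polynomial of degree $L$ and
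\begin{equation}\label{eq:sum}
\sum_{\alpha(z)=0}\omega(z)=2S=4J\tau .
\end{equation}
For an arbitrary protocol, the sum is at most $2S$.
\end{lemma}

\begin{proof}
We use induction on $L$, starting from $(\alpha,\beta)=(1,0)$. We prove at the same time that, for $L\ge1$, the polynomial $\beta$ has degree $L-1$ and leading coefficient $i\bar u_La$, where $a$ is the leading coefficient of $\alpha$.

Append a step with phase $u_{L+1}$ and running length $\gamma\in(0,\gamma_{L+1}]$. Put $\zeta=u_{L+1}\bar u_L\ne1$, or $\zeta=0$ if $L=0$. By~\eqref{eq:step}, the new amplitude is
\begin{equation}\label{eq:lead}
\alpha_\gamma(x)=-ia(1-\zeta)\sin\gamma\;x^{L+1}+[a+O(\gamma)]\,x^L+\cdots .
\end{equation}
The new $\beta$ has leading term $\bar u_{L+1}a(1-\zeta)\sin\gamma\,x^L$. This proves the claims on degrees and leading coefficients.

The $L+1$ zeros of $\alpha_\gamma$ move continuously in $\Omega$ for $\gamma\in(0,\gamma_{L+1}]$. Their product satisfies
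\[
\prod_z\frac{z+1}{z-1}=\frac{\alpha_\gamma(-1)}{\alpha_\gamma(1)}=e^{2is},
\]
where $s$ is the total elapsed time. Hence $\sum_z\omega(z)-2s$ is a continuous function of $\gamma$ with values in $2\pi\mathbb Z$, so it is constant.

To find the constant, let $\gamma\to0^+$. By Hurwitz's theorem, $L$ zeros tend to the zeros of the previous amplitude. Reading the sum of all zeros from~\eqref{eq:lead}, the remaining one is
\[
z_\text{new}=-\frac{i}{(1-\zeta)\gamma}+O(1).
\]
The real part of $1/(1-\zeta)$ is $1/2$ for $|\zeta|=1$ and is $1$ for $\zeta=0$. Thus $\operatorname{Im}z_\text{new}\to-\infty$ and $\omega(z_\text{new})\to0$. By the induction hypothesis the constant is zero, which proves~\eqref{eq:sum}.

Finally, approximate an arbitrary protocol by kicked ones. By Hurwitz's theorem, any finite collection of zeros of $\alpha$ is a limit of zeros of the approximants. Since $\omega$ is positive and continuous, \eqref{eq:sum} bounds its sum over that collection by $2S$.
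\end{proof}

Equation~\eqref{eq:sum} is similar in spirit to the trace formulas of inverse scattering~\cite{zs}, which relate integrals of a potential to scattering data. Here it has a direct physical consequence. A fully charged pair $(k,-k)$ is a zero of $\alpha$ in $(-1,1)$ and contributes $\pi$ to the sum. Therefore \emph{no field can fully charge more than $4J\tau/\pi$ momentum pairs in time $\tau$}.

\section{Optimal charging at fixed time}\label{sec:law}

Write the charging time uniquely as $S=2J\tau=(m-1)\pi/2+\delta$, with an integer $m\ge1$ and $\delta\in(0,\pi/2]$. Define
\begin{equation}
D(S)=\frac{\cos^2\delta}{m}+\frac{\sin^2\delta}{m+1}.
\end{equation}
This function is continuous and strictly decreasing from $1$ to $0$.

\begin{theorem}[Optimal charging law]\label{thm:law}
If $N\ge7m+5$, then
\begin{equation}\label{eq:law}
\max_{b(t)}E_N(\tau)=gN\left[1-\frac{\cos^2\delta}{m}-\frac{\sin^2\delta}{m+1}\right].
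\end{equation}
The maximum is attained by $m-1$ kicks of area $-\pi/4$, with no field between them. The kick times do not depend on $N$, and the same protocol injects the energy~\eqref{eq:law} whenever $N>2m$.
\end{theorem}

We first construct the protocol. We then prove an inequality for real-rooted polynomials and combine it with the sum rule to bound every other field.

\subsection{The optimal kicking schedule}\label{sec:construct}

The construction uses the factorization method of quantum signal processing~\cite{lyc,gslw}, which was applied to the Ising ring in Refs.~\cite{marwaha,kol}. We give the argument because we need the extra fact that all kicks can be taken equal.

\begin{lemma}\label{lem:synth}
Let $\alpha$ be a polynomial of degree $m\ge1$ that has real coefficients as a polynomial in $y=ix$. Suppose that $|\alpha|\le1$ on $[-1,1]$ and $|\alpha|\ge1$ for real $|x|\ge1$. Then $\alpha$ or $-\alpha$ is produced by a kicked protocol with $m$ steps and $u_l=(-1)^{l-1}$.
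\end{lemma}

\begin{proof}
For real $x$, the function $R=(1-|\alpha|^2)/(1-x^2)$ is an even, nonnegative polynomial of degree $2m-2$. Select its zeros in the open lower half-plane, together with each real zero taken with half its multiplicity. This collection is invariant under $z\mapsto-\bar z$. It therefore defines a polynomial $\beta$ of degree $m-1$, real in $y$, with $|\beta|^2=R$ on the real axis. The pair $(\alpha,\beta)$ satisfies the first identity in~\eqref{eq:inv}.

Write $\alpha=ay^m+a_1y^{m-1}+\cdots$ and $\beta=cy^{m-1}+c_1y^{m-2}+\cdots$, with $c_1=0$ if $m=1$. The identity forces $|c|=|a|$. Choose $u=\pm1$ and $\gamma\in(0,\pi)$ by
\begin{equation}\label{eq:strip}
u=-\frac ac,\qquad \cot\gamma=-\frac{a_1+uc_1}{a}.
\end{equation}
Undoing the step~\eqref{eq:step} with these parameters replaces $\alpha$ by
\[
(\cos\gamma+y\sin\gamma)\,\alpha+u\sin\gamma\,(1+y^2)\,\beta .
\]
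By~\eqref{eq:strip}, the coefficients of $y^{m+1}$ and $y^m$ vanish. The new pair is real in $y$ and satisfies the same identity. Hence either it is $(\pm1,0)$, or the new $\beta$ has degree one less than the new $\alpha$ and we can repeat the procedure.

We reach $(\pm1,0)$ after at most $m$ steps. Each interval of constant $u$ raises the degree by at most one, whatever its length. So there are exactly $m$ steps, and their signs alternate. Reversing all signs of $u$ only changes the sign of $\beta$, so we may take $u_1=1$.
\end{proof}

We apply the lemma to
\begin{equation}\label{eq:opt}
\alpha_\star(x)=(-i)^{m-1}\left[\cos\delta\;\frac{\cU_{m-1}(x)}{m}-i\sin\delta\;\frac{\cU_m(x)}{m+1}\right].
\end{equation}
Its hypotheses hold because $(-i)^l\cU_l$ is real in $ix$, while $|\cU_l|\le l+1$ on $[-1,1]$ and $|\cU_l|\ge l+1$ for real $|x|\ge1$. Since $\cU_l(\cos k)=\sum_{p=0}^le^{i(l-2p)k}$, we have $\nN{\cU_l}^2=l+1$ for $N>2l$. Consequently $\nN{\alpha_\star}^2=D(S)$ for $N>2m$.

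It remains to check that the resulting protocol lasts exactly $S$. As $\delta$ varies in $(0,\pi/2]$, the $m$ zeros of $\alpha_\star$ move continuously in $\Omega$, and $\alpha_\star(\pm1)=e^{\mp iS}$. As in the proof of Lemma~\ref{lem:sum}, the difference $\sum_z\omega(z)-2S$ is then independent of $\delta$. At $\delta=\pi/2$ all zeros lie in $(-1,1)$, so this difference is $m\pi-m\pi=0$. By~\eqref{eq:sum}, the duration is $S$. This proves the attainability part of Theorem~\ref{thm:law}.

The recursion~\eqref{eq:strip} yields the schedule from the last step to the first. Two examples with $\delta=\pi/2$ can be checked directly from~\eqref{eq:step}:
\begin{itemize}
\item For $m=2$, the lengths $\gamma_1=\arccos(1/\sqrt3)$ and $\gamma_2=\pi-\gamma_1$ give $\alpha=(1-4x^2)/3$. One kick charges the battery to $2/3$ at $J\tau=\pi/2$.
\item For $m=3$, the lengths $(\pi/4,\pi/2,3\pi/4)$ give $\alpha=i(2x^3-x)$. Kicks at $Jt=\pi/8$ and $Jt=3\pi/8$ charge the battery to $3/4$ at $J\tau=3\pi/4$.
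\end{itemize}

\subsection{An inequality for real-rooted polynomials}

For a polynomial of degree $j$ with $|f(\pm1)|=1$, the Cauchy--Schwarz inequality gives $\nN f^2\ge1/(j+1)$ when $N>2j$. This is the type of argument used at fixed depth~\cite{marwaha}. We need a version in which the degree is arbitrary and only the number of zeros inside the interval is fixed.

\begin{lemma}\label{lem:real}
Let $f$ be a real polynomial with only real zeros, exactly $j$ of which lie in $(-1,1)$. If $|f(\pm1)|=1$ and $N\ge7j+5$, then $\nN f^2\ge1/(j+1)$.
\end{lemma}

\begin{proof}
The proof works for any grid of $N$ equally spaced momenta, so we are free to replace $x$ by $-x$. Factor $f=pw$, where $p$ has degree $j$ and contains the zeros in $(-1,1)$. We may assume $w(1)^2\ge w(-1)^2$.

\emph{Step 1: removing the outer zeros.} For $0\le r<1$, consider the Poisson kernel
\[
P_r(x)=\frac{1-r^2}{1-2rx+r^2},\qquad P_r(\pm1)=\kappa^{\pm1},\qquad\kappa=\frac{1+r}{1-r}.
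\]
Let $r$ be the largest number in $[0,1/2]$ with $\kappa^{4j+2}\le w(1)^2/w(-1)^2$, and put $C=w(-1)^2\kappa^{2j+1}$. On $[-1,1]$, the function $\log w^2$ is concave, because the zeros of $w$ are real and lie outside the interval. The function $\log P_r$ is convex. The inequality $w^2\ge CP_r^{2j+1}$ holds at both endpoints, and hence throughout the interval. Thus
\begin{equation}\label{eq:G}
f^2\ge G:=C\,p^2P_r^{2j+1}\quad\text{on }[-1,1].
\end{equation}
By construction $G(-1)=1$, and also $G(1)=1$ if $r<1/2$.

\emph{Step 2: the continuous average.} Change variables by $e^{ik}=(r+e^{iq})/(1+re^{iq})$. Then
\[
\frac{\dd q}{\dd k}=P_r(x),\qquad\cos q=\frac{(1+r^2)x-2r}{1-2rx+r^2}.
\]
Any linear polynomial in $x$, multiplied by $P_r(x)$, is an affine function of $\cos q$. Hence $G=h(\cos q)^2\,\dd q/\dd k$ for a real polynomial $h$ of degree at most $j$. Its endpoint values satisfy $h(-1)^2=\kappa$ and $h(1)^2=G(1)/\kappa$. Writing $h(\cos q)=\sum_{|l|\le j}h_le^{ilq}$, we get
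\[
I:=\frac1{2\pi}\int_0^{2\pi}G(\cos k)\,\dd k=\sum_{|l|\le j}h_l^2 .
\]
The coefficients with even $l$ add up to $[h(1)+h(-1)]/2$, and those with odd $l$ to $[h(1)-h(-1)]/2$. Each group has at most $j+1$ terms, so Cauchy--Schwarz gives
\[
(j+1)\,I\ge\tfrac12\left[h(1)^2+h(-1)^2\right].
\]
For $r<1/2$, the right side equals $(1+r^2)/(1-r^2)$. For $r=1/2$, it is at least $\kappa/2=3/2$. In both cases,
\begin{equation}\label{eq:I}
I\ge\frac{1+2r^2}{j+1}.
\end{equation}

\emph{Step 3: the finite ring.} If $r=0$, then $G(\cos k)$ is a trigonometric polynomial of degree $2j<N$. Its grid average equals $I$, and the proof is complete.

For $r>0$, the grid average differs from $I$ by at most $2\sum_{n\ge1}|G_{nN}|$. Here the Fourier coefficients of $G(\cos k)$ are
\[
G_M=\oint_{|v|=1}\Big(\sum_lh_lv^l\Big)^2\Big(\frac{r+v}{1+rv}\Big)^M\frac{\dd v}{2\pi iv},\qquad M\ge1 .
\]
Move the contour to $|v|=r/2$. On this circle, the mean of $|\sum_lh_lv^l|^2$ is at most $(2/r)^{2j}I$, and $|(r+v)/(1+rv)|\le3r/(2+r^2)$. Therefore
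\[
|G_{nN}|\le I\eta^n,\qquad\eta=\Big(\frac2r\Big)^{2j}\Big(\frac{3r}{2+r^2}\Big)^N .
\]
The ratio $\eta/r^2$ increases on $(0,1/2]$, since
\[
r\,\partial_r\log\frac{\eta}{r^2}=N-2j-2-\frac{2Nr^2}{2+r^2}\ge\frac{7N}9-2j-2>0 .
\]
At $r=1/2$ we have
\[
\eta=16^j\Big(\frac23\Big)^N\le\Big(\frac{2048}{2187}\Big)^j\frac{32}{243}<\frac17 .
\]
It follows that $\eta\le4r^2/7\le1/7$, and so $2\eta/(1-\eta)\le4r^2/3$. Combining this with~\eqref{eq:G} and~\eqref{eq:I},
\[
\nN f^2\ge\Big(1-\frac{4r^2}3\Big)\frac{1+2r^2}{j+1}
=\frac{1+\frac23r^2(1-4r^2)}{j+1}\ge\frac1{j+1}.\qedhere
\]
\end{proof}

\subsection{The bound for arbitrary fields}

We now complete the proof of Theorem~\ref{thm:law} by showing that $\nN\alpha^2\ge D(S)$ for every protocol. By approximation, it suffices to treat kicked protocols with an arbitrary number of steps.

We first move all zeros of $\alpha$ into the lower half-plane. For small $\varepsilon>0$, replace each zero $z$ by the point $z'$ defined by
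\[
\left|\frac{z'+1}{z'-1}\right|=\left|\frac{z+1}{z-1}\right|,\qquad
\omega(z')=(1-\varepsilon)\min\{\omega(z),\,2\pi-\omega(z)\}.
\]
Then $\operatorname{Im}z'<0$. Let $\alpha_\varepsilon$ be a polynomial with these zeros and with $|\alpha_\varepsilon(1)|=1$. The first condition ensures that $|\alpha_\varepsilon(-1)|=1$ too. As $\varepsilon\to0$, each $z'$ tends to $z$ or $\bar z$, so $|\alpha_\varepsilon|\to|\alpha|$ on the real axis.

Set $S'=\frac12\sum\omega(z')$. The sum rule gives $0<S'<S$. For small $\varepsilon$, the number $S'$ is not a multiple of $\pi/2$, so
\[
S'=(m'-1)\frac\pi2+\delta',\qquad 1\le m'\le m,\qquad0<\delta'<\frac\pi2 .
\]

On the real axis, write $\alpha_\varepsilon=|\alpha_\varepsilon|e^{-i\theta(x)}$ with $\theta$ continuous. Each factor $x-z'$ contributes a positive derivative to $\theta$, and contributes the amount $\omega(z')$ to $\theta(1)-\theta(-1)$. We fix the overall phase of $\alpha_\varepsilon$ by $\theta(1)=\delta'$. Then $\theta$ increases on $[-1,1]$ from $-(m'-1)\pi-\delta'$ to $\delta'$.

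Decompose $\alpha_\varepsilon=A-iB$ with real polynomials $A$ and $B$. On the real axis, $A=|\alpha_\varepsilon|\cos\theta$ and $B=|\alpha_\varepsilon|\sin\theta$. Both have only real zeros, by the Hermite--Biehler argument~\cite{levin}. Indeed, a zero $\xi$ of either satisfies $|\alpha_\varepsilon(\xi)|=|\alpha_\varepsilon(\bar\xi)|$. This is impossible for nonreal $\xi$, because $|\xi-z'|>|\bar\xi-z'|$ for every $z'$ when $\operatorname{Im}\xi>0$. From the range of $\theta$ we read off that:
\begin{itemize}
\item $A$ has exactly $m'-1$ zeros in $(-1,1)$, all simple, and $|A(\pm1)|=\cos\delta'$.
\item $B$ has exactly $m'$ zeros in $(-1,1)$, all simple, and $|B(\pm1)|=\sin\delta'$.
\end{itemize}
Since $N\ge7m'+5$, Lemma~\ref{lem:real} applies to $A/\cos\delta'$ and to $B/\sin\delta'$. It yields
\[
\nN{\alpha_\varepsilon}^2=\nN A^2+\nN B^2\ge\frac{\cos^2\delta'}{m'}+\frac{\sin^2\delta'}{m'+1}=D(S')\ge D(S).
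\]
Letting $\varepsilon\to0$ and using~\eqref{eq:energy} proves Theorem~\ref{thm:law}.\hfill$\square$

\subsection{Charging performance}

Theorem~\ref{thm:law} fixes several figures of merit of the battery.

\begin{itemize}
\item \emph{Injected energy.} At $J\tau=m\pi/4$, the optimum is $gNm/(m+1)$. The periodic self-dual drive uses the same kicks and stores $gN/2$. For the size $N=104$ considered in Ref.~\cite{kicked}, a charge of $90\%$ takes exactly $9$ periods at best, whereas the periodic drive first exceeds one half, stroboscopically, after $52$.

\item \emph{Long times.} Taking $N\to\infty$ first, the smallest uncharged fraction is $\pi/(4J\tau)+O((J\tau)^{-2})$. A constant field does much worse. By~\eqref{eq:mode}, its mode occupations are at most $J^2\sin^2k/(J^2+b^2-2Jb\cos k)$, whose average over $k$ is $\frac12\min\{1,J^2/b^2\}$. The continuous limit of Ref.~\cite{bridge} therefore never exceeds half charge on an infinite chain.

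\item \emph{Power.} For $N\ge19$, the largest mean power over all fields and times is
\[
gJN\max_{0<S\le\pi/2}\frac{\sin^2S}{S}\approx0.72\,gJN .
\]
For $S\le\pi/2$ this is~\eqref{eq:law} with $m=1$. For $S\ge\pi/2$, the charged fraction is at most $S/\pi$, by~\eqref{eq:law} if $S\le\pi$ and trivially otherwise. The power is then at most $2gJN/\pi$, which is smaller.

\item \emph{Local work.} By parity and translation symmetry, each cell is in a diagonal state with excited population $E_N/(gN)$. Its ergotropy is $\max\{0,2E_N/N-g\}$. This vanishes on the self-dual plateau and equals $g(m-1)/(m+1)$ for the optimal schedule at $J\tau=m\pi/4$.

\item \emph{Finite pulses.} Replace each kick by a pulse of the same area and width $t_\text{p}$, such as the quasikicks of Ref.~\cite{kicked}. This alters $u$ on a set of measure at most $2(m-1)Jt_\text{p}$. In the frame of~\eqref{eq:ode}, the mode Hamiltonians change by at most $2$ in norm on that set. The charged fraction thus changes by at most $4(m-1)Jt_\text{p}$, so~\eqref{eq:law} is also the supremum over smooth fields.
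\end{itemize}

\section{Full charging: time optimality of the self-dual point}\label{sec:qsl}

We now turn to complete charging, $E_N=gN$. It is impossible for odd $N$, where the mode $k=0$ stays empty. For even $N$, the self-dual drive achieves it at $\tau=N\pi/(8J)$~\cite{kicked}. Square-wave controls are known to be time optimal for inverting one spin, or two spins with opposite offsets~\cite{boscain,assemat}. The sum rule allows us to treat all $N/2$ momentum pairs at once.

\begin{theorem}[Speed limit]\label{thm:qsl}
Let $N\ge4$ be even. Any field that fully charges the battery requires
\begin{equation}
\tau\ge\frac{N\pi}{8J}.
\end{equation}
Full charging occurs at equality if and only if the field is the self-dual drive, up to kicks at $t=0$ or $t=\tau$ and kicks whose area is a multiple of $\pi/2$.
\end{theorem}

The excepted kicks only rephase the state and do not affect the energy.

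\begin{proof}
Let $n=N/2$. Full charging means that $\alpha$ vanishes at the $n$ distinct points $\cos[(2l+1)\pi/N]$, which are the zeros of $\cT_n$. Each contributes $\pi$ in Lemma~\ref{lem:sum}. Hence $4J\tau\ge n\pi$, which is the stated bound. The self-dual drive attains it because it gives $\alpha=(-i)^n\cT_n$.

Suppose now that the battery is fully charged at $S=n\pi/2$. By Lemma~\ref{lem:sum}, these $n$ zeros are simple and $\alpha$ has no others. Since $\alpha$ is of exponential type, Hadamard's factorization theorem~\cite{levin} gives $\alpha=\cT_n(x)e^{c_0+c_1x}$. The conditions $|\alpha(\pm1)|=1$ force $c_0$ and $c_1$ to be imaginary. Then~\eqref{eq:inv} and the identity $1-\cT_n^2=(1-x^2)\,\cU_{n-1}^2$ imply $|\beta|=|\cU_{n-1}|$ on the real axis. In particular, $|\beta(\pm1)|=n$.

At $x=\pm1$, the system~\eqref{eq:ode} can be integrated explicitly:
\[
\beta(\pm1)=e^{\pm iS}\int_0^S\bar u(s)\,e^{\mp2is}\,\dd s .
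\]
Choose real $\chi$ and $\vartheta$ such that multiplying the two integrals by $e^{i(\chi\pm\vartheta)}$ makes them positive. Adding them gives
\[
2n=2\int_0^S\operatorname{Re}\big[e^{i\chi}\bar u(s)\big]\cos(2s-\vartheta)\,\dd s
\le2\int_0^{n\pi/2}|\cos(2s-\vartheta)|\,\dd s=2n .
\]
Equality forces $u(s)=e^{i\chi}\operatorname{sgn}\cos(2s-\vartheta)$ almost everywhere. This is a kicked protocol. It has $n$ steps if its sign changes occur at multiples of $\pi/2$, and $n+1$ steps otherwise. By Lemma~\ref{lem:sum}, the number of steps equals the number of zeros of $\alpha$, which is $n$.

Thus $u=e^{-4i\phi}$ changes sign at the times $t=l\pi/(4J)$, $l=1,\dots,n-1$, and is constant in between. The integrable part of $b$ therefore vanishes. The kicks at these times have area $-\pi/4$ modulo $\pi/2$, and any other kick in $(0,\tau)$ has area $0$ modulo $\pi/2$.
\end{proof}

In particular, a field without kicks that fully charges the ring is strictly slower than the Floquet protocol, however large its amplitude.

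\section{Conclusion and outlook}\label{sec:conclusion}

We have determined the charging limits of the Ising QB over a class of controls that contains both continuous fields and kicks. For the two tasks considered, the optimum is a finite train of self-dual kicks. Equal spacing is the unique fastest way to reach full charge. Unequal spacing maximizes the energy at shorter times and raises the half-charge plateau to $m/(m+1)$. The bounds use only the measurability of $u$, so they also hold for a time-dependent coupling $J(t)\ge0$, with $J\tau$ replaced by $\int_0^\tau J(t)\,\dd t$. The optimal power is extensive, so no choice of field gives this model a superextensive advantage.

Several questions remain open. The condition $N\ge7m+5$ has not been optimized. Some condition of this kind is necessary, because an even ring is fully charged at $J\tau=N\pi/8$, where~\eqref{eq:law} would give $N/(N+2)$ of the capacity. The optimal energy between the ranges of Theorems~\ref{thm:law} and~\ref{thm:qsl} is not determined here. Our proofs also assume a closed, translation-invariant ring that starts in its ground state and has no longitudinal field. Finally, the optimal schedules reach a high charge in a time independent of $N$, which shortens their exposure to noise. It would be useful to assess them under the dephasing and thermal dissipation studied in Ref.~\cite{impact}.

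\begin{thebibliography}{99}

\bibitem{alicki} R.~Alicki, M.~Fannes, Phys. Rev. E \textbf{87}, 042123 (2013).

\bibitem{colloquium} F.~Campaioli, S.~Gherardini, J.Q.~Quach, M.~Polini, G.M.~Andolina, Rev. Mod. Phys. \textbf{96}, 031001 (2024).

\bibitem{le} T.P.~Le, J.~Levinsen, K.~Modi, M.M.~Parish, F.A.~Pollock, Phys. Rev. A \textbf{97}, 022106 (2018).

\bibitem{mondal} S.~Mondal, S.~Bhattacharjee, Phys. Rev. E \textbf{105}, 044125 (2022).

\bibitem{kicked} S.V.~Romero, X.~Chen, Y.~Ban, Kicked-Ising quantum battery, Phys. Rev. Lett. \textbf{137}, 050404 (2026); arXiv:2511.17835.

\bibitem{impact} S.V.~Romero, X.~Chen, Y.~Ban, Impact of thermal and dissipative effects in a periodically-kicked quantum battery, arXiv:2604.24409 (2026).

\bibitem{bridge} S.V.~Romero, X.~Chen, Y.~Ban, Bridging continuous control and Floquet driving for charging many-body spin chains, arXiv:2607.27985 (2026).

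\bibitem{shukla} R.K.~Shukla, C.~Shang, Many-body structural effects in periodically driven quantum batteries, arXiv:2603.03883 (2026).

\bibitem{mazzoncini} F.~Mazzoncini, V.~Cavina, G.M.~Andolina, P.A.~Erdman, V.~Giovannetti, Optimal control methods for quantum batteries, arXiv:2210.04028 (2022).

\bibitem{pair} V.~Evangelakos, E.~Paspalakis, D.~Stefanatos, Fast charging of an Ising spin pair quantum battery using optimal control, arXiv:2412.17087 (2024).

\bibitem{caneva} T.~Caneva, T.~Calarco, R.~Fazio, G.E.~Santoro, S.~Montangero, Speeding up critical system dynamics through optimized evolution, arXiv:1011.6634 (2010).

\bibitem{wu} N.~Wu, A.~Nanduri, H.~Rabitz, Optimal suppression of defect generation during a passage across a quantum critical point, arXiv:1409.1622 (2014).

\bibitem{mbeng} G.B.~Mbeng, R.~Fazio, G.E.~Santoro, Quantum annealing: a journey through digitalization, control, and hybrid quantum variational schemes, arXiv:1906.08948 (2019).

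\bibitem{marwaha} K.~Marwaha, The QAOA on the ring of disagrees, arXiv:2606.29562 (2026).

\bibitem{kol} U.~Kol, M.~Ben-Shahar, K.~Sulimany, D.~Englund, A machine-verified proof of a quantum-optimization conjecture, arXiv:2606.29687 (2026).

\bibitem{ergotropy} A.E.~Allahverdyan, R.~Balian, T.M.~Nieuwenhuizen, Europhys. Lett. \textbf{67}, 565 (2004).

\bibitem{lsm} E.~Lieb, T.~Schultz, D.~Mattis, Ann. Phys. \textbf{16}, 407 (1961).

\bibitem{zs} V.E.~Zakharov, A.B.~Shabat, Sov. Phys. JETP \textbf{34}, 62 (1972).

\bibitem{lyc} G.H.~Low, T.J.~Yoder, I.L.~Chuang, Phys. Rev. X \textbf{6}, 041067 (2016).

\bibitem{gslw} A.~Gily\'en, Y.~Su, G.H.~Low, N.~Wiebe, in \emph{Proceedings of the 51st ACM Symposium on Theory of Computing} (2019), p.~193.

\bibitem{levin} B.Ya.~Levin, \emph{Distribution of Zeros of Entire Functions} (American Mathematical Society, Providence, 1980).

\bibitem{boscain} U.~Boscain, P.~Mason, J. Math. Phys. \textbf{47}, 062101 (2006).

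\bibitem{assemat} E.~Ass\'emat, M.~Lapert, Y.~Zhang, M.~Braun, S.J.~Glaser, D.~Sugny, Simultaneous time-optimal control of the inversion of two spin 1/2 particles, arXiv:1009.1077 (2010).

\end{thebibliography}

\end{document}
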